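\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The reverse two weight inequality]{The reverse two weight inequality for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two weights $v,w$ on $\R^n$ and a classical square function $T$, we show that $\|f\|_{L^2(w)}\lesssim\|Tf\|_{L^2(v)}$ is equivalent to one positive testing condition,
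\[
\int_I\ \sup_{x\in Q\subset I}\frac{w(Q)^2}{|Q|\,\Lambda(2Q)}\,dx\lesssim w(I),
\]
over all cubes $I$. For $g_\lambda^*$ the weights are arbitrary, and $\Lambda$ is a Poisson type average of $v$. For the Lusin area integral on the line the weights are again arbitrary, and $\log\Lambda$ is a superharmonic envelope of $\log v$. For the $g$-function and the area integral with $v$ doubling, $\Lambda=v$. We also give a characterization in $L^p$, $0<p<\infty$, and a converse to the Gundy--Wheeden theorem.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A \emph{weight} is a locally finite positive Borel measure on $\R^n$. Our subject is the reverse Littlewood--Paley inequality for a pair of weights,
\begin{equation}\label{e:rev}
\|f\|_{L^2(w)}\le\mathcal R\,\|Tf\|_{L^2(v)},
\end{equation}
with $\mathcal R$ the least admissible constant. Writing $u(x,t)=P_tf(x)$ for the Poisson extension, $T$ is one of
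\begin{gather*}
gf(x)^2=\int_0^\infty|\nabla u(x,t)|^2\,t\,dt,\qquad
Sf(x)^2=\iint_{|x-y|<t}|\nabla u(y,t)|^2\,\frac{dy\,dt}{t^{n-1}},\\
g_\lambda^*f(x)^2=\iint_{\R^{n+1}_+}\Bigl(\frac t{t+|x-y|}\Bigr)^{n\lambda}|\nabla u(y,t)|^2\,\frac{dy\,dt}{t^{n-1}},\qquad\lambda>1 .
\end{gather*}
Pointwise, $gf\lesssim Sf\lesssim g^*_\lambda f$.

The answer involves the amount of $v$ that $T$ can detect from a given cube. For a cube $Q$ of side length $l(Q)$, put
\[
\chi_Q(x)=\bigl(1+\dist(x,Q)/l(Q)\bigr)^{-n\lambda}.
\]
On the line, attach to $z=x+it\in\C_+$ the interval $I_z=[x-t,x+t]$. The \emph{envelope} of $v$ is the function of intervals
\[
v^\sharp(I_z)=\inf_U e^{U(z)},
\]
where $U$ runs over the superharmonic functions on $\C_+$ which are bounded below and satisfy $U(\zeta)\ge\log v(I_\zeta)$ for all $\zeta$. It depends only on the endpoints of the interval.

\begin{theorem}\label{t:main}
Let $v,w$ be weights, and consider any one of these three cases.
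\begin{enumerate}
\item[(a)] $T=g^*_\lambda$ and $\Lambda(Q)=\int\chi_Q\,dv$.
\item[(b)] $n=1$, $T=S$ and $\Lambda=v^\sharp$.
\item[(c)] $v$ is doubling, $T=g$ or $T=S$, and $\Lambda=v$.
\end{enumerate}
The inequality \eqref{e:rev} holds if and only if, uniformly over cubes $I\subset\R^n$,
\begin{equation}\label{e:test}
\int_I\ \sup_{Q\,:\,x\in Q\subset I}\frac{w(Q)^2}{|Q|\,\Lambda(2Q)}\,dx\le\mathscr F^2\,w(I).
\end{equation}
The best constants satisfy $\mathcal R\simeq\mathscr F$. Moreover
\begin{equation}\label{e:max}
\bigl\|\sup_{t>0}|P_tf|\bigr\|_{L^2(w)}\lesssim\mathscr F\,\|Tf\|_{L^2(v)} .
\end{equation}
The implied constants depend only on $n$, on $\lambda$ in \textup{(a)}, and on the doubling constant in \textup{(c)}.
\end{theorem}

Since the weights may be singular, and may grow at any rate, we fix some conventions. The function $f$ is always real valued, continuous, in $L^2(dx)$, and vanishing at infinity. An inequality whose right side has an infinite norm in it is regarded as true. In \eqref{e:test}, $0/0=0$. We discard the trivial case $v=0$.

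There is no cancellation in \eqref{e:test}. When $v=w$ is doubling, the integrand is comparable to the maximal function $M(w\one_I)$, and $\mathscr F^2$ is comparable to the Fujii--Wilson constant $[w]_{A_\infty}=\sup_Iw(I)^{-1}\int_IM(w\one_I)$ of \cite{Fu,W1}.

Other exponents follow from case (a). A finite family of cubes in a dyadic grid is \emph{sparse} if its members $Q$ have pairwise disjoint subsets of measure at least $|Q|/2$.

\begin{theorem}\label{t:p}
Let $0<p<\infty$ and let $v,w$ be weights. The inequality $\|f\|_{L^p(w)}\lesssim\|g^*_\lambda f\|_{L^p(v)}$ holds if and only if
\begin{equation}\label{e:sparse}
\Bigl\|\Bigl(\sum_i\Bigl(\sum_{Q\in\mathcal S_i}a_{i,Q}\one_Q\Bigr)^2\Bigr)^{1/2}\Bigr\|_{L^p(w)}
\lesssim\Bigl\|\Bigl(\sum_i\sum_{Q\in\mathcal S_i}a_{i,Q}^2\,\chi_Q\Bigr)^{1/2}\Bigr\|_{L^p(v)}
\end{equation}
for all finite lists of sparse families $\mathcal S_i$ and all $a_{i,Q}\ge0$. The best constants are comparable. If $v$ is doubling, the same is true for $g$ and $S$, with $\one_Q$ in place of $\chi_Q$.
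\end{theorem}

\begin{corollary}\label{c:GW}
Let $w$ be a doubling weight and $0<p<\infty$. Then $\|f\|_{L^p(w)}\lesssim\|gf\|_{L^p(w)}$ holds if and only if $w\in A_\infty$. For $p=2$ the best constant is comparable to $[w]_{A_\infty}^{1/2}$, with constants depending on $n$ and the doubling constant. The same holds for $S$.
\end{corollary}

The forward inequality $\|T(f\sigma)\|_{L^2(w)}\lesssim\|f\|_{L^2(\sigma)}$ was characterized for $g$ by Lacey and Li \cite{LL}, and for $g_\lambda^*$ by Cao, Li and Xue \cite{CLX}. The two weight $T1$ theorem has since reached the Riesz transforms \cite{LSVW}. The reverse inequality does not follow from these results by duality. The gradient of a harmonic function is highly redundant, and a large mass of $v$ in one place constrains $f$ everywhere else, by unique continuation.

Gundy and Wheeden \cite{GW} proved the reverse inequality for $v=w\in A_\infty$. With Schr\"odinger operators in mind, C.~Fefferman asked whether one can always take $v=Mw$. Chang, Wilson and Wolff \cite{CWW} showed that one cannot, in the paper containing their exponential square theorem. (In \eqref{e:test} this is visible at once: for $w=\one_{[0,1]}$ and $v=Mw$ one meets $\int^\infty\frac{dx}{x\log x}$.) Wilson then developed sufficient conditions of entropy and Orlicz type \cite{W1,W2,W3}. For recent work on the constants in reverse inequalities see \cite{LW}.

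The closest necessary and sufficient results concern martingales. Domelevo, Ivanisvili, Petermichl, Treil and Volberg \cite{DIPTV} show that the one weight reverse inequality is equivalent to a Carleson condition on the Haar coefficients of the weight, by the weighted Haar argument of Nazarov, Treil and Volberg \cite{NTV}. We use that argument in \S\ref{s:elem}. For a single weight, Carleson conditions of this kind describe $A_\infty$, by Fefferman--Kenig--Pipher \cite{FKP} and Buckley \cite{B}. We know of no earlier two weight characterization of \eqref{e:rev} for a continuous square function.

The proof has two main new points. For necessity, we show that there are enough harmonic test functions at cubes where the quotient in \eqref{e:test} is locally maximal, and that no other cubes matter. For sufficiency, Proposition~\ref{p:core} derives a Carleson condition from \eqref{e:test}. It rests on a crossing inequality for the ratio of the weights, modeled on that of Dubins \cite{D}.

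We do not obtain a characterization for $g$ when $v$ is not doubling, nor for $S$ when $v$ is not doubling and $n\ge2$. For the latter, Remark~\ref{r:S} gives necessary and sufficient conditions which differ only by tails of arbitrarily fast polynomial decay.

The next section records the properties of $\Lambda$. Necessity in cases (a) and (b) is proved in \S\ref{s:nec}, and sufficiency in \S\ref{s:core} and \S\ref{s:elem}. Case (c), Theorem~\ref{t:p} and Corollary~\ref{c:GW} are in the last section.

\section{Dyadic Grids, Envelopes}

Cubes are half open with sides parallel to the axes, unless stated otherwise. We write $c_Q$ for the center of $Q$, $Q(y,t)$ for the cube of center $y$ and side $t$, and $\mathcal D(I)$ for the dyadic subcubes of $I$. A dyadic grid may have any base length, and $R^{(s)}$ is the $s$th ancestor of $R$. By the three lattice theorem \cite{LN}, the triples of the cubes of a dyadic grid split into $3^n$ families, each contained in a dyadic grid. The Vitali lemma, applied to level sets, gives
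\begin{equation}\label{e:dil}
\int\sup_Qb_Q\one_{\kappa Q}\,dx\lesssim\kappa^n\int\sup_Qb_Q\one_Q\,dx,\qquad b_Q\ge0,\ \kappa\ge1 .
\end{equation}

\begin{lemma}\label{l:dil}
If $\Lambda$ increases with the cube and $K\ge2$, then
\[
\int_I\sup_{x\in Q\subset I}\frac{w(Q)^2}{|Q|\Lambda(2Q)}\,dx\lesssim_K\int_I\sup_{R\in\mathcal D(I)}\frac{w(R)^2\,\one_R}{|R|\Lambda(KR)}\,dx .
\]
In particular, replacing $2Q$ by $KQ$ in \eqref{e:test} gives a comparable constant.
\end{lemma}

\begin{proof}
Cover $Q\subset I$ by the cubes $R\in\mathcal D(I)$ that meet it and have $\frac{l(Q)}{4K}<l(R)\le\frac{l(Q)}{2K}$. One of them has $w(R)\gtrsim_Kw(Q)$. It also satisfies $KR\subset2Q$ and $Q\subset9KR$. Apply \eqref{e:dil}.
\end{proof}

In case (b) an analytic form of the envelope is more convenient. For $G\in H^\infty(\C_+)$ set $\|G\|_v^2=\sup_z|G(z)|^2v(I_z)$, and let
\[
v^{\rm an}(I_z)=\inf\{\|G\|_v^2\,:\,G\in H^\infty,\ G(z)=1\}.
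\]
Directly from the definition,
\begin{equation}\label{e:G}
|G(z)|^2\,v^{\rm an}(I_z)\le\|G\|_v^2,\qquad G\in H^\infty,\ z\in\C_+ .
\end{equation}
Note that $I_z\subset I_{z+\zeta}$ exactly when $|\operatorname{Re}\zeta|\le\operatorname{Im}\zeta$. Translating $U$ or $G$ by such a $\zeta$ shows that both $v^\sharp$ and $v^{\rm an}$ increase with the interval.

\begin{lemma}\label{l:env}
For all intervals, $v^\sharp(J)\le v^{\rm an}(J)\lesssim v^\sharp(3J)$.
\end{lemma}

\begin{proof}
For the first inequality take $U=\log(\|G\|_v^2/|G|^2)$. For the second let $J=I_i=[-1,1]$, and let $U$ be admissible with $U(3i)<\infty$. The Ohsawa--Takegoshi theorem \cite{OT} says that for $\psi$ subharmonic in the unit disc, with $\psi(0)>-\infty$, there is a holomorphic $G$ with $G(0)=1$ and $\int|G|^2e^{-\psi}\le Ce^{-\psi(0)}$, where $C$ is absolute. By conformal mapping we get $G$ holomorphic in $\C_+$ with $G(3i)=1$ and
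\[
\iint_{\C_+}|G(\zeta)|^2e^{U(\zeta)}|\zeta+3i|^{-4}\,dA(\zeta)\lesssim e^{U(3i)} .
\]
Put $G_1(z)=G(z+2i)\bigl(6i/(z+5i)\bigr)^2$, so that $G_1(i)=1$. On the disc $|\zeta-z-2i|<1$ we have $I_\zeta\supset I_z$, and so $e^{U(\zeta)}\ge\max\{v(I_z),\inf e^U\}$. The mean value inequality on this disc shows that $G_1$ is bounded and that $\|G_1\|_v^2\lesssim e^{U(3i)}$.
\end{proof}

By the last two lemmas, $v^\sharp$ and $v^{\rm an}$ give comparable constants in \eqref{e:test}. \emph{From now on $\Lambda=v^{\rm an}$ in case} (b). We abbreviate $L(Q)=\Lambda(4Q)$.

\begin{lemma}\label{l:prop}
These hold in cases \textup{(a)} and \textup{(b)}.
\begin{enumerate}
\item $\Lambda$ is increasing, $v(Q)\le\Lambda(Q)$, and $\Lambda$ is either always finite or always infinite.
\item The sum of $L(J)$ over $J\in\mathcal D(Q)$ with $l(J)=2^{-k}l(Q)$ is at most $C2^kL(Q)$.
\item There is an integer $s\geq 1$ such that $L(R^{(s)})\le2^{sn}L(R)<\infty$ implies $L(R)\lesssim v(3R^{(s)})$.
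\item $\displaystyle\iint|t\nabla u(y,t)|^2\,\Lambda\bigl(Q(y,t/\sqrt n)\bigr)\,\frac{dy\,dt}{t^{n+1}}\lesssim\|Tf\|_{L^2(v)}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case} (a). Part 1 is clear, and part 4 is Fubini's theorem. Part 2 follows from $\sum_J\chi_{4J}\lesssim\chi_{4Q}$, which holds since $\lambda>1$. Off $3R^{(s)}$ we have $\chi_{4R}\le C2^{-sn\lambda}\chi_{4R^{(s)}}$ for $s\ge2$. So the hypothesis of part 3 gives $L(R)\le v(3R^{(s)})+C2^{sn(1-\lambda)}L(R)$, and we take $s$ large.

\emph{Case} (b). If some $G\ne0$ has $\|G\|_v<\infty$, then every interval lies in an $I_\zeta$ with $G(\zeta)\ne0$. This gives part 1. Part 2 follows from monotonicity.

For part 3 take $s=5$ and normalize $J=4R$ to $[-1,1]$. Then $10J\subset3R^{(5)}$, so $\Lambda(10J)\le32\Lambda(J)$. We may assume $\Lambda(J)>0$. Choose $G$ with $G(10i)=1$ and $\|G\|_v^2\le64\Lambda(J)$, and put
\[
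G_1(z)=G(z+9i)\bigl(2i/(z+i)\bigr)^4,\qquad G_1(i)=1 .
\]
If $|z+i|\ge4$, then $|G_1(z)|^2v(I_z)\le\frac14\Lambda(J)$. If $|z+i|<4$, then $I_{z+9i}\supset J$, so $|G(z+9i)|\le8$ by \eqref{e:G}; also $I_z\subset7J$. Hence $\Lambda(J)\le\max\{\frac14\Lambda(J),Cv(7J)\}$, which proves part 3.

For part 4 let $F=u_x-iu_t$, which is holomorphic with $|F|=|\nabla u|$. Fix $\zeta=y+it$ and apply \eqref{e:G} at $\zeta$ to the bounded function $F(z+it)\bigl(2it/(z-\bar\zeta)\bigr)^2$. On the disc $|\xi-z-it|<t/2$ we have $I_\xi\supset I_z$ and $|\xi-\bar\zeta|\lesssim|z-\bar\zeta|$. So the mean value inequality gives
\[
|F(y+2it)|^2\Lambda(I_\zeta)\lesssim t^2\iint_{\operatorname{Im}\xi>t/2}\frac{|F(\xi)|^2v(I_\xi)}{|\xi-\bar\zeta|^4}\,dA(\xi).
\]
The integral of the right side in $dy\,dt$ is at most $C\iint|F(\xi)|^2v(I_\xi)\,dA=C\|Sf\|_{L^2(v)}^2$.
\end{proof}

If $\Lambda\equiv\infty$, then $\mathscr F=0$, and part 4 shows that \eqref{e:rev} and \eqref{e:max} are vacuous. We assume below that $\Lambda$ is finite.

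\section{Necessary Conditions}\label{s:nec}

We assume \eqref{e:rev}, in case (a) or (b), and prove $\mathscr F\lesssim\mathcal R$. Fix a cube $I$, and put $\mu=w\one_I$ and $K=30$. Replacing $v$ by $v+\eta\mu$ preserves \eqref{e:rev}, and the corresponding $\Lambda$ decreases to the original one as $\eta\downarrow0$. (In case (b) this is because each competitor $G$ is bounded.) By monotone convergence we may therefore assume $v\ge\eta\mu$. No constant below depends on $\eta$.

For $Q\in\mathcal D(I)$ set
\[
Y_Q=\frac{\mu(Q)^2}{\Lambda(KQ)}\le\frac{w(I)}\eta,\qquad X_Q=\frac{Y_Q}{|Q|}.
\]
By Lemma~\ref{l:dil}, it suffices to show $\int\sup_QX_Q\one_Q\,dx\lesssim\mathcal R^2w(I)$. By Fubini's theorem,
\[
\|Tf\|_{L^2(v)}^2\simeq\iint|t\nabla P_tf|^2\,dm,\qquad dm=V(y,t)\,\frac{dy\,dt}t,
\]
where $V(y,t)=t^{-n}\Lambda(Q(y,t))$ in case (a), and $V(y,t)=t^{-1}v(I_{y+it})$ in case (b).

\subsection{Peak cubes}

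\begin{definition}
A cube $Q\in\mathcal D(I)$ with $Y_Q>0$ is a \emph{peak} if there are no $Q'\in\mathcal D(I)$ and $\kappa\ge2$ with $Q\subset\kappa Q'$ and $X_{Q'}\ge\kappa^{n+1}X_Q$.
\end{definition}

Passing from $Q$ to such a $Q'$ at least doubles $Y$, which is bounded. So repeating this step leads to a peak, and the factors $\kappa$ multiply along the way. Thus each $Q$ with $Y_Q>0$ has a peak $Q^*$ and a $\kappa\ge1$ with $Q\subset\kappa Q^*$ and $X_Q\le\kappa^{-n-1}X_{Q^*}$. Sorting $\kappa$ dyadically and using \eqref{e:dil}, we get
\begin{equation}\label{e:topeak}
\int\sup_QX_Q\one_Q\,dx\lesssim\int\sup_{Q\text{ peak}}X_Q\one_Q\,dx .
\end{equation}

Let $Q$ be a peak, let $R\in\mathcal D(I)$ have the same size, and put $d=1+\dist(R,Q)/l(Q)$. The heaviest dyadic subcube $R'\subset R$ of side $l(R)/32$ has $\mu(R')\gtrsim\mu(R)$, $KR'\subset2R$ and $Q\subset CdR'$. Therefore
\begin{equation}\label{e:peak}
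\frac{\mu(R)^2}{\Lambda(2R)}\lesssim d^{n+1}\frac{\mu(Q)^2}{\Lambda(KQ)} .
\end{equation}
Taking $R$ to be $Q$ and its neighbors, we see that
\begin{equation}\label{e:reg}
\Lambda(KQ)\lesssim\Lambda(2Q),\qquad\mu(3Q)\lesssim\mu(Q).
\end{equation}

\subsection{Test functions}
With $l=l(Q)$, write
\[
\widehat Q=3Q\times(0,l],\qquad r_Q=l+t+|y-c_Q|,\qquad\omega_Q(y,t)=(t/l)^{1/2}(l/r_Q)^{n+1}.
\]
Summing first over cubes of one size shows $\sum_{Q\in\mathcal D(I)}\omega_Q\lesssim1$. The first lemma corrects a function living near a peak so that the distant parts of $v$ hardly see it.

\begin{lemma}\label{l:ext}
Let $Q$ be a peak. Then $\mu(Q)\lesssim\mathcal R^2\Lambda(KQ)$. Moreover, for each Lipschitz $\varphi$ with $0\le\varphi\le\one_{2Q}$ there are $f$ and $E\geq0$ such that
\begin{gather}
\int|f-\varphi|\,d\mu\lesssim\frac{\mu(Q)}{|Q|}\int\varphi\,dx,\label{e:close}\\
|t\nabla P_tf|\le|t\nabla P_t\varphi|\one_{\widehat Q}+E,\qquad\iint\frac{E^2}{\omega_Q}\,dm\lesssim\Lambda(KQ).\label{e:E}
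\end{gather}
\end{lemma}

\begin{proof}
Normalize $Q$ to be the unit cube centered at $0$, and let $e=\int\varphi\lesssim1$.

\emph{Case} (a). Fix an integer $N\ge n\lambda$. Let $f=\varphi-\psi$, where $\psi\in C_c^\infty(2Q)$ has the same moments as $\varphi$ of order less than $N$, and $\|\psi\|_{C^2}\lesssim e$. Then \eqref{e:close} follows from \eqref{e:reg}. On $\widehat Q$ we have $|\nabla P_t\psi|\lesssim1$. Off $\widehat Q$, Taylor's formula for the kernel gives $|\nabla P_tf|\lesssim r_Q^{-n-1-N}$. So we take $E=Ct\,r_Q^{-n-1-N}$. For $t\le2^k$,
\[
\int_{2^kQ}V(y,t)\,dy\lesssim\Lambda(2^kQ)\lesssim2^{kn\lambda}\Lambda(Q).
\]
Summing over the regions $r_Q\simeq2^k$, we obtain
\begin{equation}\label{e:Ea}
\iint t^{3/2}r_Q^{-n-1-2N}\,dm\lesssim\Lambda(Q),
\end{equation}
which is \eqref{e:E}. For the first claim, apply \eqref{e:rev} to a fixed function in $C_c^\infty(2Q)$ which equals $1$ on $Q$ and has vanishing moments of order less than $N$. It satisfies $|t\nabla P_tf|\lesssim E$ everywhere.

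\emph{Case} (b). For $|y|\le1$ choose $G\in H^\infty$ with $G(y+10i)=1$ and $\|G\|_v^2\le2\Lambda(KQ)$. Set
\[
G_y(z)=G(z+10i)\Bigl(\frac{10i}{z-y+10i}\Bigr)^3,\qquad G_y(y)=1 .
\]
By \eqref{e:G},
\begin{equation}\label{e:Gy}
|G_y(z)|^2\Lambda(I_{z+10i})\lesssim\Lambda(KQ)(1+|z|)^{-6},\qquad\operatorname{Im}z\ge-4 .
\end{equation}
For $|z|\le4$ we have $I_{z+10i}\supset2Q$, so $|G_y(z)|\lesssim1$ there by \eqref{e:reg}. Consequently $|G_y|\ge\frac12$ on an interval of fixed length centered at $y$. Cover $[-1,1]$ by a bounded number of these intervals, with centers $y_j$.

By \eqref{e:Gy} and Cauchy's estimate, $\iint|G_{y_j}'|^2v(I_z)\,dA\lesssim\Lambda(KQ)$. Applying \eqref{e:rev} to the real and imaginary parts of the $G_{y_j}$ proves the first claim.

Now replace $G_y$ by $G_{y_j}/G_{y_j}(y)$, for the first $j$ whose interval contains $y$. The estimates persist, and $G_y$ is measurable in $y$. Define
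\[
F(z)=\frac1{\pi i}\int\frac{G_y(z)\varphi(y)}{y-z}\,dy,\qquad F_0(z)=\frac1{\pi i}\int\frac{\varphi(y)}{y-z}\,dy .
\]
Then $\operatorname{Re}F_0=P_t\varphi$. Since $G_y(y)=1$, the difference $F-F_0$ is holomorphic for $\operatorname{Im}z>-10$. By the maximum principle it is $O(e)$ on $|z|\le4$, so its derivative is $O(e)$ on $\widehat Q$. The function $F$ is continuous in the closed half plane and is $O(|z|^{-4})$ at infinity. Thus $f=\operatorname{Re}F|_\R$ is admissible, and $P_tf=\operatorname{Re}F$.

For $z\in\C_+\setminus\widehat Q$, and for $z\in\R\setminus3Q$, we have $\dist(z,2Q)\ge\frac12$. There \eqref{e:Gy} and Cauchy's estimate give
\begin{equation}\label{e:F}
\bigl(|F(z)|^2+|F'(z)|^2\bigr)\Lambda(I_{z+9i})\lesssim e^2\Lambda(KQ)(1+|z|)^{-6}.
\end{equation}
On $3Q$ we have $|f-\varphi|\lesssim e$, and \eqref{e:reg} applies. If $R\in\mathcal D(I)$ is a unit interval outside $3Q$ with $\mu(R)>0$, then \eqref{e:F} and \eqref{e:peak} give
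\[
\int_R|f|\,d\mu\lesssim e\,d^{-3}\mu(R)\Bigl(\frac{\Lambda(KQ)}{\Lambda(2R)}\Bigr)^{1/2}\lesssim e\,d^{-2}\mu(Q).
\]
Summing over $R$ proves \eqref{e:close}. Finally, let $E=t|F'-F_0'|$ on $\widehat Q$, and $E=t|F'|$ elsewhere. In both regions $E^2v(I_z)\lesssim t^2(1+|z|)^{-6}\Lambda(KQ)$. Hence $E^2\omega_Q^{-1}dm\lesssim\Lambda(KQ)\,t^{-1/2}(1+|z|)^{-4}dy\,dt$, which is integrable.
\end{proof}

The second lemma supplies $\varphi$.

\begin{lemma}\label{l:phi}
Let $Q$ be a peak, $0<\varepsilon<1$, and let $O\neq\emptyset$ be a finite union of open cubes with $|O\cap2Q|\le\varepsilon|Q|$. Put $d(y)=\min\{l(Q),\dist(y,O^c)\}$. There is a Lipschitz $\varphi$ with $\one_{O\cap Q}\le\varphi\le\one_{2Q}$, $\int\varphi\lesssim\varepsilon|Q|$, and
\[
\iint_{\widehat Q}|t\nabla P_t\varphi|^2\Bigl(1+\frac{d(y)}t\Bigr)\,dm\lesssim\varepsilon^{-1}\Lambda(KQ).
\]
\end{lemma}

\begin{proof}
Let $l=l(Q)$ and $h=\varepsilon^{-1}\Lambda(KQ)/|Q|$. On $\widehat Q$ we have $V\lesssim h+V_Q$, where
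\[
V_Q(y,t)=t^{-n}\int_{KQ}(1+|x-y|/t)^{-n\lambda}\,dv(x),
\]
with $\lambda=2$ in case (b). Choose $0<r<l$ so that the $r$-neighborhood of $O$ meets $2Q$ in measure at most $2\varepsilon|Q|$. Call an open cube $R$ \emph{heavy} if $l(R)\ge r$ and $v(R\cap KQ)>h|R|$. The union of the triples of the heavy cubes has measure $\lesssim v(KQ)/h\le\varepsilon|Q|$. Let $O'$ be the union of $O$ and the heavy cubes. Take a standard cutoff $\theta$ with $\one_Q\le\theta\le\one_{2Q}$, and put
\[
\varphi=\theta\cdot\bigl(1-\dist(\cdot,O')/r\bigr)_+,\qquad\delta(y)=\min\bigl\{l,\max\{r,\dist(y,\R^n\setminus O')\}\bigr\}.
\]
Then $\int\varphi\lesssim\varepsilon|Q|$, $\delta\ge d$, and $|\varphi(x)-\varphi(y)|\lesssim|x-y|/\delta(y)$ for all $x,y$.

If $\sigma\ge\delta(y)$, then either $\sigma\ge l$, or the open cube with center $y$ and side $4\sigma$ leaves $O'$ and is not heavy. In both cases $v$ gives its intersection with $KQ$ mass $\lesssim h\sigma^n$. Hence $V_Q(y,t)\lesssim h$ for $t\ge\delta(y)$. By Plancherel's theorem, the region $t\ge\delta(y)$ contributes at most $Ch\int\varphi^2\lesssim h|Q|$.

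For $t<\delta(y)$,
\[
|t\nabla P_t\varphi(y)|\lesssim\int\frac{t\min\{1,|x-y|/\delta(y)\}}{(t+|x-y|)^{n+1}}\,dx\lesssim\Bigl(\frac t{\delta(y)}\Bigr)^{3/4}.
\]
As $\delta$ is Lipschitz, $3Q$ splits into cubes $R$ on which $\delta\simeq l(R)$. For $t\lesssim l(R)$, the mean of $V_Q(\cdot,t)$ over $R$ is at most $CV_Q(c_R,Cl(R))\lesssim h$. So this region contributes at most
\[
C\sum_Rh|R|\int_0^{Cl(R)}\Bigl(\frac t{l(R)}\Bigr)^{1/2}\frac{dt}t\lesssim h|Q|.\qedhere
\]
\end{proof}

\subsection{The testing condition}
By \eqref{e:topeak}, it is enough to bound $\int\sup_{Q\in\mathcal P}X_Q\one_Q$ for a finite family $\mathcal P$ of peaks. Fix $\varepsilon$ so small that, for the $\varphi$ of Lemma~\ref{l:phi}, the left side of \eqref{e:close} is at most $\mu(Q)/4$. Let $A$ be large, and for $k\in\mathbb Z$ let $O_k$ be the union of the interiors of the cubes $9Q$, over $Q\in\mathcal P$ with $X_Q>A^k$. Among these $Q$, the Vitali lemma selects a family $\mathcal P_k$ with the $9Q$ disjoint and $|O_k|\lesssim\sum_{\mathcal P_k}|Q|$.

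Call $Q\in\mathcal P_k$ \emph{thin} if $|O_{k+1}\cap2Q|\le\varepsilon|Q|$. This forces $X_Q\le A^{k+1}$, so a thin cube determines its level $k$. The other cubes of $\mathcal P_k$ have total measure at most $|O_{k+1}|/\varepsilon$. Therefore
\[
\sum_kA^k|O_k|\le C\sum_{Q\text{ thin}}Y_Q+\frac C{\varepsilon A}\sum_kA^k|O_k| .
\]
The left side is finite. Taking $A=2C/\varepsilon$, we conclude that
\begin{equation}\label{e:thin}
\int\sup_{Q\in\mathcal P}X_Q\one_Q\,dx\le A\sum_kA^k|O_k|\lesssim\sum_{Q\text{ thin}}Y_Q .
\end{equation}

Let $\mathcal S$ consist of the thin cubes with $\mu(Q\cap O_{k+1})\ge\mu(Q)/2$. For the remaining thin cubes, Lemma~\ref{l:ext} gives $Y_Q\lesssim\mathcal R^2\mu(Q\setminus O_{k+1})$. The sets $Q\setminus O_{k+1}\subset O_k\setminus O_{k+1}$ are disjoint, so these cubes contribute at most $C\mathcal R^2w(I)$.

For $Q\in\mathcal S$ of level $k$, take $\varphi_Q,d_Q$ from Lemma~\ref{l:phi} with $O=O_{k+1}$, and then $f_Q,E_Q$ from Lemma~\ref{l:ext}. Thus $\int f_Q\,d\mu\ge\mu(Q)/4$. We claim that
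\begin{equation}\label{e:overlap}
\sum_{Q\in\mathcal S}\one_{\widehat Q}(y,t)\bigl(1+d_Q(y)/t\bigr)^{-1}\le3 .
\end{equation}
At most one box of each level contains $(y,t)$. List the corresponding cubes as $Q_1,Q_2,\dots$ in order of increasing level $k_1<k_2<\cdots$. The interior of $9Q_{i+1}$ lies in $O_{k_i+1}$, and $Q_i$ does not. Hence $l(Q_i)>l(Q_{i+1})\ge t$ and $d_{Q_i}(y)\ge l(Q_{i+1})$. The sum is then at most $1+\sum_it/l(Q_{i+1})\le3$.

Set
\[
f=\sum_{Q\in\mathcal S}\frac{\mu(Q)}{\Lambda(KQ)}f_Q,\qquad Y=\sum_{Q\in\mathcal S}Y_Q .
\]
By Cauchy--Schwarz, \eqref{e:overlap} and $\sum\omega_Q\lesssim1$,
\[
|t\nabla P_tf|^2\lesssim\sum_{Q\in\mathcal S}\frac{\mu(Q)^2}{\Lambda(KQ)^2}\Bigl[\Bigl(1+\frac{d_Q}t\Bigr)|t\nabla P_t\varphi_Q|^2\one_{\widehat Q}+\frac{E_Q^2}{\omega_Q}\Bigr].
\]
The two lemmas now give $\|Tf\|_{L^2(v)}^2\lesssim Y$. Therefore
\[
Y/4\le\int f\,d\mu\le w(I)^{1/2}\|f\|_{L^2(w)}\lesssim\mathcal R\,w(I)^{1/2}Y^{1/2}.
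\]
So $Y\lesssim\mathcal R^2w(I)$. With \eqref{e:thin}, this proves $\mathscr F\lesssim\mathcal R$.

\begin{remark}\label{r:class}
In case (a) we used only compactly supported Lipschitz functions with vanishing moments of order less than $N$. With $Q$ the unit cube, these satisfy $|t\nabla P_tf|^2\le C_f\,t^{3/2}r_Q^{-n-1-2N}$. So \eqref{e:Ea}, with $v$ a point mass, gives $(g^*_\lambda f)^2\le C_f\,\chi_Q$.
\end{remark}

\section{The Proof of Theorem~\ref{t:main}: The Core}\label{s:core}

In this section and the next we assume \eqref{e:test}, and use nothing about $\Lambda$ beyond Lemma~\ref{l:prop}. Taking $Q=I$ in \eqref{e:test} gives
\begin{equation}\label{e:simple}
w(Q)\le\mathscr F^2\Lambda(2Q)\qquad\text{for all cubes }Q .
\end{equation}
Cubes with $w(J)=0$ are ignored throughout. Measure the imbalance of $w$ on a cube $J$ by
\[
\alpha_J=\sum_{J'\text{ child of }J}\Bigl|\frac{w(J')}{w(J)}-2^{-n}\Bigr| .
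\]

\begin{proposition}\label{p:core}
For every cube $I$,
\[
\sum_{J\in\mathcal D(I)}\alpha_J^2\,\frac{w(J)^2}{L(J)}\lesssim\mathscr F^2w(I).
\]
\end{proposition}

Fix $I$ and let $\mu=w\one_I$. All cubes in this section belong to $\mathcal D(I)$. Put
\begin{gather*}
\mu_J=\frac{\mu(3J)}{|J|},\qquad L_J=\frac{L(J)}{|J|},\qquad\rho_J=\frac{\mu_J}{L_J},\qquad Z_J=\max_{J\subset R\subset I}\frac{\mu_R^2}{L_R},\\
\rho_J^+=Z_J/\mu_J\ge\rho_J,\qquad Z=\sup_JZ_J\one_J .
\end{gather*}
The set $3J\cap I$ is a union of at most $3^n$ cubes $R$ of the size of $J$, and each has $2R\subset4J$. So \eqref{e:simple}, \eqref{e:test} and \eqref{e:dil} give
\begin{equation}\label{e:Z}
\rho_J\le b_0:=3^n\mathscr F^2,\qquad\int Z\,dx\lesssim\mathscr F^2w(I).
\end{equation}

\subsection{The crossing inequality}
The ratio $\rho_J$ is not a submartingale, and may oscillate freely. But it can rarely oscillate against the larger quantity $\rho^+_J$.

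\begin{lemma}\label{l:cross}
There is a constant $B\ge2$ such that the following holds for all $b>0$ and $m\ge1$. The set of points that lie in every cube of some chain
\[
H_1\supset J_1\supset\dots\supset H_m\supset J_m,\qquad\rho_{H_i}>b,\quad\rho^+_{J_i}<b/B,
\]
has $\mu$-measure at most $2^{-m}w(I)$.
\end{lemma}

\begin{proof}
Take $H\supset J$ with $\rho_H>b$ and $\rho_J^+<b/B$. Let $R_0$ maximize $L_{R}$ over $J\subset R\subset H$. With $s$ from Lemma~\ref{l:prop}, let $R=R_0^{(s)}$ if this cube is contained in $H$, and $R=H$ otherwise. By monotonicity, $L_R\ge2^{-sn}L_{R_0}\ge2^{-sn}L_J$. Since $Z_J$ dominates the geometric mean of $\mu_R^2/L_R$ and $\mu_J^2/L_J$,
\[
\frac bB>\rho_J^+\ge\frac{\mu_R}{(L_RL_J)^{1/2}}\ge2^{-sn/2}\rho_R .
\]
If $B\ge2^{sn/2}$, this excludes $R=H$. So $R=R_0^{(s)}$ and $L(R)\le2^{sn}L(R_0)$. Part 3 of Lemma~\ref{l:prop} then gives $L(R)\lesssim v(3R)$. We have found $J\subset R\subset H$ with
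\begin{equation}\label{e:hl}
\mu(3H)>b\,v(3H),\qquad\mu(3R)\le C\frac bB\,v(3R).
\end{equation}

Call a cube \emph{high} or \emph{low} if it satisfies the first or the second inequality in \eqref{e:hl}. Let $\mathcal H_1$ be the high cubes. Recursively, let $\mathcal L_i$ be the low cubes contained in a member of $\mathcal H_i$, and $\mathcal H_{i+1}$ the high cubes contained in a member of $\mathcal L_i$. Let $U_i$ and $U_i'$ be the unions of the triples of the cubes in $\mathcal H_i$ and $\mathcal L_i$. Then $U_{i+1}\subset U_i'\subset U_i$. By the three lattice theorem, each of these sets is the union of a subfamily of its triples with overlap at most $3^n$. Hence
\[
\mu(U_i')\le3^nC\frac bB\,v(U_i')\le3^nC\frac bB\,v(U_i)\le\frac{9^nC}B\,\mu(U_i).
\]
For large $B$ this gives $\mu(U_m')\le2^{-m}w(I)$, and $U'_m$ contains the set in question.
\end{proof}

\subsection{Stopping cubes}
Put $b_j=B^{-j}b_0$. Say that an integer $j\ge0$ is \emph{admissible} for $J$ if
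\[
\rho_J\le b_j\le B^2\rho_J^+ .
\]
The admissible integers form an interval, which contains the $j$ with $b_{j+1}<\rho_J\le b_j$. Give $I$ any admissible \emph{label}. Give each other cube the admissible label nearest to that of its parent. The \emph{stopping cubes} are $I$ and the cubes at which the label changes. The rule has two consequences:
\begin{itemize}
\item if the label decreases to $i$ at $J$, then $i+1$ is not admissible, so $\rho_J>b_{i+1}$;
\item if the label increases to $i$ at $J$, then $i-1$ is not admissible, so $\rho_J^+<b_{i+1}$.
\end{itemize}
Let $\mathcal S_{j,m}$ be the stopping cubes of label $j$ that are strictly contained in exactly $m$ stopping cubes of label $j$. They are pairwise disjoint, and we claim that
\begin{equation}\label{e:gen}
\sum_{P\in\mathcal S_{j,m}}w(P)\lesssim2^{-m/2}w(I).
\end{equation}

Indeed, on the way down from $I$ to $P\in\mathcal S_{j,m}$, the label makes $m$ excursions from $j$. An excursion that starts with a decrease contains a cube with $\rho>b_j$, followed by one with $\rho^+<b_j/B$. An excursion that starts with an increase contains a cube with $\rho^+<b_{j+1}/B$, followed by one with $\rho>b_{j+1}$. One of the two kinds occurs at least $m/2$ times. So $P$ lies in a chain of at least $m/2-1$ pairs as in Lemma~\ref{l:cross}, with $b=b_j$ or $b=b_{j+1}$. This proves \eqref{e:gen}.

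\subsection{The local term}
The next estimate is a form of Buckley's \cite{B}. Write $w_J=w(J)/|J|$.

\begin{lemma}\label{l:entropy}
For any $\mathcal C\subset\mathcal D(I)$,
\[
\sum_{J\in\mathcal C}\alpha_J^2w(J)\lesssim\int\sup_{J\in\mathcal C}w_J\one_J\,dx .
\]
\end{lemma}

\begin{proof}
Fix $k\in\mathbb Z$, and let $\Phi(x)=\exp(-2^{-k}x)$. For every $J$, the mean of $\Phi(w_{J'})$ over the children $J'$ exceeds $\Phi(w_J)$ by a nonnegative amount. If $2^{k-1}<w_J\le2^k$, then $w_{J'}\le2^{k+n}$, and this amount is at least $c\alpha_J^2$. Telescoping, the sum of $\alpha_J^2|J|$ over such $J$ inside any dyadic $R$ is at most $C|R|$. Apply this to the maximal $R\in\mathcal C$ with $w_R>2^{k-1}$, multiply by $2^k$, and sum over $k$.
\end{proof}

For a stopping cube $P$ of label $j$, let $\mathcal C(P)$ be the cubes whose minimal containing stopping cube is $P$. Put
\[
M_P=\sup_{J\in\mathcal C(P)}w_J\one_J,\qquad Z^P=\sup_{J\in\mathcal C(P)}Z_J\one_J .
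\]
For $J\in\mathcal C(P)$ the label is $j$, so $w(J)/L(J)\le b_j$ and $b_jw_J\le B^2Z_J$. The second inequality gives $b_jM_P\le B^2Z^P$. Hence, on $P$,
\[
b_jM_P\le\min\{b_jM_P,B^2Z_P\}+B^2(Z^P-Z_P)\lesssim(b_jZ_PM_P)^{1/2}+(Z^P-Z_P).
\]
Kolmogorov's inequality gives $\int M_P^{1/2}\lesssim(|P|w(P))^{1/2}$. With Lemma~\ref{l:entropy}, we obtain
\begin{equation}\label{e:local}
\sum_{J\in\mathcal C(P)}\alpha_J^2\frac{w(J)^2}{L(J)}\lesssim\bigl(b_jw(P)\bigr)^{1/2}\bigl(Z_P|P|\bigr)^{1/2}+\int_P(Z^P-Z_P)\,dx .
\end{equation}

\subsection{The global bound}
If $P'\subsetneq P$ are stopping cubes and $x\in P'$, then $Z^P(x)\le Z_{P'}$. So the last terms in \eqref{e:local} telescope, and their sum is at most $\int Z$. For the first terms, disjointness gives $\sum_{P\in\mathcal S_{j,m}}Z_P|P|\le\int Z$. By Cauchy--Schwarz and \eqref{e:gen}, their sum is at most
\[
C\sum_{j,m\ge0}B^{-j/2}2^{-m/4}\Bigl(b_0\,w(I)\int Z\,dx\Bigr)^{1/2}.
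\]
Proposition~\ref{p:core} now follows from \eqref{e:Z}.

\section{The Elementary Estimates}\label{s:elem}

We deduce \eqref{e:max}, which implies \eqref{e:rev} since $f$ is continuous. The reduction to sums of smooth atoms on finitely many grids is that of \cite{CWW,W2}.

\subsection{The reproducing formula}
Let $\delta=1/(30\sqrt n)$. Take a real radial $\phi\in C_c^\infty(B(0,\delta))$ with integral zero and $-2\pi\int_0^\infty\widehat\phi(se_1)e^{-2\pi s}ds=1$, and write $\phi_t=t^{-n}\phi(\cdot/t)$. Fourier inversion gives, for $\tau>0$,
\[
u(x,\tau)=\int_0^\infty\phi_t*\bigl(t\,\partial_tu(\cdot,t+\tau)\bigr)(x)\,\frac{dt}t .
\]
Put $D(x)=\sup\{t|\nabla u(y,t)|:|y-x|\le2\delta t\}$. The part $t\le\tau$ of the integral is $O(D(x))$. For $t>\tau$ and $|y-x|\le\delta t$, interior estimates give $|\partial_tu(y,t+\tau)-\partial_tu(y,t)|\lesssim\tau t^{-2}D(x)$.

For a standard dyadic cube $J$ let $W_J=J\times\bigl(\frac{l(J)}{2\delta},\frac{l(J)}\delta\bigr]$, and
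\[
a_J(x)=\iint_{W_J}t\partial_tu(y,t)\,\phi_t(x-y)\,\frac{dy\,dt}t,\qquad\gamma_J^2=\frac1{|J|}\iint_{W_J}|t\nabla u|^2\,\frac{dy\,dt}t .
\]
The preceding estimates show that
\[
\sup_{\tau>0}|u(x,\tau)|\le CD(x)+\sup_k\Bigl|\sum_{l(J)>2^k}a_J(x)\Bigr| ,
\]
and each series converges absolutely because $f\in L^2$.

By the mean value inequality, $D(x)^2\lesssim\iint_{|y-x|<4\delta t}|t\nabla u|^2t^{-n-1}dy\,dt$. So \eqref{e:simple} and part 4 of Lemma~\ref{l:prop} give $\|D\|_{L^2(w)}\lesssim\mathscr F\|Tf\|_{L^2(v)}$. Since $Q(y,t/\sqrt n)\supset12J$ on $W_J$, part 4 also gives $\sum_J\gamma_J^2L(3J)\lesssim\|Tf\|_{L^2(v)}^2$.

The function $a_J$ is supported in $3J$, has integral zero, and has Lipschitz constant $\lesssim\gamma_J/l(J)$. By Fatou's lemma and the three lattice theorem, only the following remains.

\begin{lemma}
Let $h=\sum a_Q$ be a finite sum over a dyadic grid. Suppose that $a_Q$ vanishes off $Q$, has integral zero, and has Lipschitz constant at most $\gamma_Q/l(Q)$ on $\R^n$. Then
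\[
\Bigl\|\sup_l\Bigl|\sum_{l(Q)>l}a_Q\Bigr|\Bigr\|_{L^2(w)}^2\lesssim\mathscr F^2\sum_Q\gamma_Q^2L(Q).
\]
\end{lemma}

\subsection{The martingale estimate}

\begin{proof}
Let $\Delta_J$ be the martingale differences for Lebesgue measure, and let $l$ be a side length of the grid. Comparing each $a_Q$ with its averages over cubes of side $l$, we find
\[
\Bigl|\sum_{l(Q)>l}a_Q-\sum_{l(J)>l}\Delta_Jh\Bigr|\lesssim\sup_Q\gamma_Q\one_Q .
\]
By \eqref{e:simple}, the squared $L^2(w)$ norm of the right side is at most $\mathscr F^2\sum\gamma_Q^2L(Q)$.

Put $d_J=\|\Delta_Jh\|_\infty$. Then $d_J\lesssim\sum_{Q\supset J}\gamma_Q\,l(J)/l(Q)$, and so $d_J^2\lesssim\sum_{Q\supset J}\gamma_Q^2\bigl(l(J)/l(Q)\bigr)^{3/2}$. Part 2 of Lemma~\ref{l:prop} gives
\begin{equation}\label{e:d}
\sum_Jd_J^2L(J)\lesssim\sum_Q\gamma_Q^2L(Q).
\end{equation}

Write $\Delta_Jh=m_J+e_J\one_J$, where $e_J$ is the $w$-average of $\Delta_Jh$ on $J$. The $m_J$ are martingale differences for $w$. By Doob's inequality and \eqref{e:simple},
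\[
\Bigl\|\sup_l\Bigl|\sum_{l(J)>l}m_J\Bigr|\Bigr\|_{L^2(w)}^2\lesssim\sum_Jd_J^2w(J)\le\mathscr F^2\sum_Jd_J^2L(J).
\]
Since $\Delta_Jh$ has Lebesgue integral zero, $|e_J|\le\alpha_Jd_J$. For $b\ge0$, with $w$-averages $\langle b\rangle_J$,
\[
\int b\sum_J|e_J|\one_J\,dw\le\Bigl(\sum_Jd_J^2L(J)\Bigr)^{1/2}\Bigl(\sum_J\alpha_J^2\frac{w(J)^2}{L(J)}\langle b\rangle_J^2\Bigr)^{1/2}.
\]
Proposition~\ref{p:core} and the Carleson embedding theorem bound the last factor by $C\mathscr F\|b\|_{L^2(w)}$. Now use \eqref{e:d}.
\end{proof}

This completes the proof of cases (a) and (b) of Theorem~\ref{t:main}.

\begin{remark}\label{r:S}
Lemma~\ref{l:prop} is immediate for $T=S$ and $\Lambda=v$, with $s=1$. So for the area integral, in every dimension and for arbitrary weights, \eqref{e:test} with $\Lambda=v$ is sufficient. Since $S\lesssim g^*_\lambda$, the condition of case (a) is necessary for every $\lambda>1$.
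\end{remark}

\section{Doubling Weights and Other Exponents}

\begin{lemma}\label{l:doub}
Let $v$ be doubling and $0<p<\infty$. For large $\lambda$, depending on $n$, $p$ and the doubling constant,
\[
\Bigl\|\sum_Qb_Q\chi_Q\Bigr\|_{L^{p/2}(v)}\lesssim\Bigl\|\sum_Qb_Q\one_Q\Bigr\|_{L^{p/2}(v)},\qquad\|g^*_\lambda f\|_{L^p(v)}\lesssim\|gf\|_{L^p(v)},
\]
the first for any countable family of cubes and $b_Q\ge0$.
\end{lemma}

\begin{proof}
Let $q=\max\{2,4/p\}$, and let $M_v$ be the maximal function for $v$. For large $\lambda$, doubling gives $\chi_Q\lesssim(M_v\one_Q)^q$. The first estimate is then the Fefferman--Stein inequality for $M_v$ on $L^{qp/2}(v;\ell^q)$; see \cite{GLY} for doubling measures.

For standard dyadic $J$, let $\gamma_J$ be the supremum of $l(J)|\nabla u|$ on the box $J\times(l(J)/2,l(J)]$. Then $(g_\lambda^*f)^2\lesssim\sum\gamma_J^2\chi_J$ and $\gamma_J\lesssim\|f\|_\infty$. Call $J$ \emph{good} if $\gamma_{J'}\le A\gamma_J$ for every box touching that of $J$. Each $J$ with $\gamma_J>0$ is joined, by a chain of some number $m\geq 0$ of touching boxes, to a good $J'$ with $\gamma_J\le A^{-m}\gamma_{J'}$. Given $J'$ and $m$, there are at most $C^m$ such $J$, and $\chi_J\le C^m\chi_{J'}$. So for large $A$,
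\[
\sum_J\gamma_J^2\chi_J\le2\sum_{J\text{ good}}\gamma_J^2\chi_J .
\]
If $J$ is good, then $|\nabla^2u|\lesssim\gamma_J/l(J)^2$ on its box. Hence $l(J)|\nabla u|\ge\gamma_J/2$ on a sub-box of comparable size, lying over a cube $E_J\subset J$. It follows that $\sum_{\rm good}\gamma_J^2\one_{E_J}\lesssim(gf)^2$. As $\chi_J\lesssim\chi_{E_J}$, the first estimate finishes the proof.
\end{proof}

For doubling $v$ and large $\lambda$ we also have $\int\chi_Q\,dv\simeq v(Q)$. So case (c) of Theorem~\ref{t:main} follows from case (a). In the same way, the last assertion of Theorem~\ref{t:p} follows from the first.

\begin{proof}[Proof of Theorem~\ref{t:p}]
Let $r=p/2$, and let $\chi$ be the function $\chi_Q$ for the unit cube. Consider two convex cones of pairs $(A,B)$ of functions. The cone $\mathcal K_1$ consists of the pairs $\bigl(\sum f_i^2,\sum(g_\lambda^*f_i)^2\bigr)$. The cone $\mathcal K_2$ consists of the squares of the two functions in \eqref{e:sparse}. By the Kahane--Khintchine inequality, the two statements to be compared are
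\begin{equation}\label{e:cone}
\|A\|_{L^r(w)}\lesssim\|B\|_{L^r(v)}
\end{equation}
on $\mathcal K_1$ and on $\mathcal K_2$. Every nonzero pair has $B\ge c\chi$ for some $c>0$. So we may assume $\chi\in L^r(v)$, as otherwise both statements are vacuous. Let $\mathcal K_j^0$ be the subcone of pairs for which $B/\chi$ is bounded. Thus $\mathcal K_2^0=\mathcal K_2$.

\emph{The case $r=1$.} We claim that, for any two weights, \eqref{e:cone} with $r=1$ on one of the $\mathcal K_j^0$ implies it on both $\mathcal K_j$. By Theorem~\ref{t:main}(a) and Remark~\ref{r:class}, the best constants on $\mathcal K_1^0$ and $\mathcal K_1$ are both comparable to $\mathscr F^2$. By duality and the Carleson embedding theorem, the best constant on $\mathcal K_2$ is comparable to
\[
\sup_I\ \sup_{\mathcal S\subset\mathcal D(I)\text{ sparse}}\ \frac1{w(I)}\sum_{Q\in\mathcal S}X_Q|Q|,\qquad X_Q=\frac{w(Q)^2}{|Q|\Lambda(2Q)}.
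\]
This is at most $2\mathscr F^2$ by sparseness.

For the converse, take a finite family in $\mathcal D(I)$, and let $\Omega_k$ be the union of its cubes with $X_Q>4^k$. The maximal such cubes with $|Q\cap\Omega_{k+1}|\le|Q|/2$, taken over all $k$, form a sparse family $\mathcal S$. The other maximal cubes at level $k$ have total measure at most $2|\Omega_{k+1}|$. Hence $\sum4^k|\Omega_k|\le2\sum_{\mathcal S}X_Q|Q|$, and Lemma~\ref{l:dil} completes the claim.

The other exponents are reached by factorization, in the manner of \cite[Chapter VI]{GR}. Suppose that \eqref{e:cone} holds on one cone $\mathcal K_j$, with constant $1$. Let $(A_0,B_0)$ be a pair in the other cone with $\|B_0\|_{L^r(v)}=1$.

\emph{The case $r>1$.} Let $h\ge0$ be in the unit ball of $L^{r'}(w)$. The nonnegative part of the unit ball of $L^{r'}(v)$ is convex and weakly compact. By the minimax theorem it contains an $H$ with $\int Ah\,dw\le\int BH\,dv$ on $\mathcal K_j^0$. The claim, for the weights $hw$ and $Hv$, gives $\int A_0h\,dw\lesssim\int B_0H\,dv\le1$. Take the supremum over $h$.

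\emph{The case $r<1$.} Let $H=B_0^{r-1}$, which is locally bounded. H\"older's inequality gives $\|B\|_{L^r(v)}\le\int BH\,dv$. So the functions $A$, over pairs in $\mathcal K_j^0$ with $\int BH\,dv\le1$, form a convex set of nonnegative functions in the unit ball of $L^r(w)$. For any such set, Maurey's theorem \cite{M} provides $h$ with values in $(0,\infty]$ such that $\|1/h\|_{L^{r/(1-r)}(w)}\le1$ and $\int Ah\,dw\lesssim1$ on the set. Thus $\int Ah\,dw\lesssim\int BH\,dv$ on $\mathcal K_j^0$.

The right side is finite, since $B/B_0$ is bounded. Every cube admits a pair in $\mathcal K_j^0$ with $A\ge1$ on it, so $hw$ is a weight. H\"older's inequality and the claim now give
\[
\|A_0\|_{L^r(w)}\le\int A_0h\,dw\lesssim\int B_0H\,dv=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:GW}]
Sufficiency of $A_\infty$ is the theorem of Gundy and Wheeden \cite{GW}, combined with Lemma~\ref{l:doub}. The statement for $p=2$ is Theorem~\ref{t:main}(c).

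For necessity, let $\mathcal S\subset\mathcal D(I)$ be sparse and $N=\sum_{\mathcal S}\one_Q$. Theorem~\ref{t:p} gives $\int N^pdw\lesssim\int N^{p/2}dw$, and so $\int N^pdw\lesssim w(I)$ by Cauchy--Schwarz. Let $E$ be a finite union of cubes of $\mathcal D(I)$ with $|E|\le2^{-(n+1)m}|I|$. For $1\le k\le m$, take the maximal cubes of $\mathcal D(I)$ in which $E$ has density greater than $2^{-(n+1)k}$. Together they form a sparse family with $N\ge m$ on $E$. Hence $w(E)\lesssim m^{-p}w(I)$. By regularity, $w(E)/w(I)$ tends to zero uniformly with $|E|/|I|$ for all Borel $E\subset I$. This is the $A_\infty$ condition.
\end{proof}

\end{document}
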